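\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dD}{{\partial\D}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\cmv}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\SU}{\mathrm{SU}(1,1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
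\numberwithin{equation}{section}

\begin{document}

\title[Right limits and the hyperbolic derivative]{Right limits and the hyperbolic derivative:\\ a sharp Remling theorem for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remling's Theorem, proved for CMV matrices by Breuer, Ryckman and Zinchenko, says that the reflection coefficient of a right limit vanishes on the absolutely continuous spectrum. We find the optimal bound on this coefficient on the whole circle, for an arbitrary spectral measure. It is at most $\delta e^{\sqrt{1-\delta^2}}/(1+\sqrt{1-\delta^2})$ almost everywhere, where $\delta$ is the radial upper limit of the hyperbolic derivative of the Carath\'eodory function. Conversely, every whole-line CMV matrix and every function $\delta$ obeying this inequality come from one half-line matrix. We deduce a sharp quantitative form of Rakhmanov's Theorem that applies to singular measures, and we prove the same upper bound for Jacobi matrices.
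\end{abstract}

\maketitle

\section{Introduction}

This paper is about the constraints that the spectral measure of a CMV matrix places on its right limits. We determine exactly how much a right limit can reflect, given how far the measure is from being flat at small scales.

The starting point is the theorem of Remling \cite{Remling}, built on work of Breimesser and Pearson \cite{BP}, that right limits of a Jacobi matrix are reflectionless on the essential support of its absolutely continuous spectrum. Breuer, Ryckman and Zinchenko \cite{BRZ} proved the CMV version. The theorem has since been extended to canonical systems \cite{RemRefl,BLY} and to operators with matrix coefficients \cite{Acharya,CF}. These results draw their conclusions on the absolutely continuous spectrum, so they say nothing about a singular measure. Remling \cite{RemRefl} also showed that reflection coefficients are semicontinuous under limits. For the shifts of a half-line matrix, however, that result gives only the trivial bound $1$.

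We need some notation, for which we follow \cite{BRZ,OPUC}. Let $\mu$ be a probability measure on $\dD$ with infinite support. Let $\{\alpha_n\}_{n=0}^\infty\subset\D$ be its Verblunsky coefficients, $\cmv$ its CMV matrix, and $\Sigma_{\ac}(\cmv)$ the set where its absolutely continuous part has positive density. The Carath\'eodory function $F$ and the Schur function $f$ of $\mu$ are given by
\[
F(z)=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)=\frac{1+zf(z)}{1-zf(z)} .
\]
We write $f(z;\gamma_0,\gamma_1,\dots)$ for the Schur function with Schur parameters $\gamma_n$, the list being cut off at the first unimodular entry if there is one. By Geronimus's Theorem, $f=f(\,\cdot\,;\alpha_0,\alpha_1,\dots)$. ``Almost everywhere'' always refers to Lebesgue measure.

The \emph{hyperbolic derivative} of $F$ and its radial upper limit are
\begin{equation}\label{delta}
D_F(z)=\frac{(1-|z|^2)|F'(z)|}{2\re F(z)},\qquad
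\delta_\mu(\xi)=\limsup_{r\uparrow1}D_F(r\xi),\quad \xi\in\dD .
\end{equation}
Thus $D_F=\frac12(1-|z|^2)|\nabla\log u|$, where $u$ is the Poisson integral of $\mu$. The Schwarz--Pick Lemma gives $0\le\delta_\mu\le1$. At a.e.\ point of $\Sigma_{\ac}(\cmv)$, $F$ has a finite nontangential limit with positive real part, so by Cauchy's estimate
\begin{equation}\label{ac}
\delta_\mu=0\quad\text{a.e.\ on }\Sigma_{\ac}(\cmv).
\end{equation}
There are also purely singular measures with $\delta_\mu\equiv0$; they come from the inner functions constructed by Aleksandrov, Anderson and Nicolau \cite{AAN} and by Smith \cite{Smith}. The measures with $\sup D_F<1$ were recently described by Nicolau \cite{Nicolau}.

Our bounds involve the function
\begin{equation}\label{Psi}
\Psi(\delta)=\frac{\delta\,e^{\sqrt{1-\delta^2}}}{1+\sqrt{1-\delta^2}},\qquad 0\le\delta\le1 .
\end{equation}
It is an increasing homeomorphism of $[0,1]$, and $\delta\le\Psi(\delta)\le e\delta/2$. Before the main theorem, we state what it implies for Verblunsky coefficients.

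\begin{theorem}\label{coefficients}
$(i)$ For every $k\ge0$,
\[
\liminf_{n\to\infty}\prod_{j=n}^{n+k}(1-|\alpha_j|^2)\ge
\exp\int_0^{2\pi}\log\bigl(1-\Psi(\delta_\mu(e^{i\theta}))^2\bigr)\frac{d\theta}{2\pi}.
\]
In particular,
\begin{equation}\label{rakh}
\limsup_{n\to\infty}|\alpha_n|\le\Psi\bigl(\|\delta_\mu\|_{L^\infty}\bigr).
\end{equation}
For each $\delta\in[0,1]$, equality holds in \eqref{rakh} for some $\mu$ with $\delta_\mu=\delta$ a.e.

$(ii)$ Let $\wti\mu$ have Verblunsky coefficients $\wti\alpha_n$. Suppose that $n_j,\wti n_j\to\infty$ and that $\alpha_{n_j-k}-\wti\alpha_{\wti n_j-k}\to0$ for each $k\ge1$. Then
\[
\limsup_{j\to\infty}|\alpha_{n_j}-\wti\alpha_{\wti n_j}|\le
e\cdot\exp\int_0^{2\pi}\log\bigl(\delta_\mu(e^{i\theta})+\delta_{\wti\mu}(e^{i\theta})\bigr)\frac{d\theta}{2\pi}.
\]

$(iii)$ If $\{\alpha_n\}$ takes finitely many values and $\int_0^{2\pi}\log\delta_\mu(e^{i\theta})\,d\theta=-\infty$, then $\{\alpha_n\}$ is eventually periodic.
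\end{theorem}

By \eqref{ac}, part $(i)$ contains Rakhmanov's Theorem \cite{Rakhmanov}, part $(ii)$ contains the disjointness statement of \cite[Thm.~1.1]{BRZ}, and part $(iii)$ contains the CMV form of \cite[Thm.~1.1]{Remling}.

For the main theorem we identify a whole-line CMV matrix $\EC$ with its coefficient sequence $\{\beta_n\}_{n\in\Z}\subset\ol\D$. It is a \emph{right limit} of $\cmv$ if there are $n_j\to\infty$ with $\alpha_{n+n_j}\to\beta_n$ for all $n\in\Z$. Its half-line Schur functions are
\begin{equation}\label{fpm}
f_+(z,n)=f(z;\beta_n,\beta_{n+1},\dots),\qquad
f_-(z,n)=f(z;-\ol{\beta_{n-1}},-\ol{\beta_{n-2}},\dots).
\end{equation}

\begin{definition}
The \emph{reflection coefficient} of $\EC$ is the function
\begin{equation}\label{R}
R_\EC(\xi)=\left|\frac{\xi f_+(\xi,n)-\ol{f_-(\xi,n)}}{1-\xi f_+(\xi,n)f_-(\xi,n)}\right|\in[0,1],
\end{equation}
defined for a.e.\ $\xi\in\dD$. We say $\EC$ is \emph{reflectionless} on $A\subseteq\dD$ if $R_\EC=0$ a.e.\ on $A$.
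\end{definition}

This is the modulus of the usual reflection coefficient; compare \cite{BRS,RemRefl}. It does not depend on $n$. Indeed, if $|\beta_n|<1$, passing from $n$ to $n+1$ applies the same automorphism of $\D$ to $\xi f_+$ and to $\ol{f_-}$. If $|\beta_n|=1$, then \eqref{R} equals $1$ at both $n$ and $n+1$.

\begin{theorem}[Sharp Remling Theorem]\label{main}
Let $\cmv$ be a half-line CMV matrix with spectral measure $\mu$. Then every right limit $\EC$ of $\cmv$ satisfies
\begin{equation}\label{mainineq}
R_\EC(\xi)\le\Psi(\delta_\mu(\xi))\quad\text{for a.e.\ }\xi\in\dD .
\end{equation}
\end{theorem}

\begin{remark}
On $\{\delta_\mu=0\}$ the right limits are reflectionless, so by \eqref{ac} this contains \cite[Thm.~1.4]{BRZ}. On $\{\delta_\mu<1\}$ we get $|f_\pm|<1$ a.e. Thus every right limit has absolutely continuous spectrum of multiplicity two there, even if $\mu$ is singular.
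\end{remark}

No relation other than \eqref{mainineq} holds between $\delta_\mu$ and a right limit:

\begin{theorem}\label{converse}
Let $\EC$ be a whole-line CMV matrix and $\delta:\dD\to[0,1]$ a Borel function. The following are equivalent:\\
$(i)$ $\EC$ is a right limit of a half-line CMV matrix whose spectral measure has $\delta_\mu=\delta$ a.e.\\
$(ii)$ $R_\EC\le\Psi(\delta)$ a.e.

In particular, for every $\EC$ there is a $\cmv$ giving equality a.e.\ in \eqref{mainineq}.
\end{theorem}

\begin{example}\label{single}
Let $\beta_0=\beta$ and $\beta_n=0$ for $n\ne0$, as in \cite[Example~1.7]{BRZ}. Then $R_\EC\equiv|\beta|$. This matrix, with some $\beta$ of modulus $\limsup|\alpha_n|$, is a right limit whenever $\alpha_n\alpha_{n+k}\to0$ for all $k\ge1$. For such sequences, therefore, $\delta_\mu\ge\Psi^{-1}(\limsup|\alpha_n|)$ a.e., and this lower bound is attained. It quantifies Khrushchev's result that $\mu$ is singular unless $\alpha_n\to0$ (see \cite[Thm.~1.9]{BRZ}).
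\end{example}

\begin{remark}
As $\delta\downarrow0$, $\Psi(\delta)\sim e\delta/2$. Here $e/2$ is the constant in the classical estimate $\limsup|c_n|\le\frac e2\limsup_{|z|\uparrow1}(1-|z|^2)|g'(z)|$ for a Bloch function $g=\sum c_nz^n$. So \eqref{rakh} is a nonlinear version of that estimate, with Schur parameters in place of Taylor coefficients.
\end{remark}

\begin{proof}[Proof of Theorem \ref{coefficients}]
$(i)$ Let $\EC$ be a right limit and put $f_\pm=f_\pm(\,\cdot\,,0)$. On $\dD$,
\[
1-R_\EC^2=\frac{(1-|f_+|^2)(1-|f_-|^2)}{|1-zf_+f_-|^2}.
\]
The function $1-zf_+f_-$ is outer and equals $1$ at the origin. Szeg\H{o}'s Theorem \cite{OPUC} says that $\prod(1-|\gamma_n|^2)=\exp\int\log(1-|g|^2)\frac{d\theta}{2\pi}$ for a Schur function $g$ with parameters $\gamma_n$. Hence
\[
\prod_{n\in\Z}(1-|\beta_n|^2)=\exp\int_0^{2\pi}\log(1-R_\EC^2)\frac{d\theta}{2\pi}.
\]
Now apply Theorem \ref{main} to a right limit taken along a sequence realizing the $\liminf$. Equality in \eqref{rakh} comes from Theorem \ref{converse} and Example \ref{single} with $\beta=\Psi(\delta)$.

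$(ii)$ Along a subsequence realizing the $\limsup$ we get right limits $\EC$, $\wti\EC$ with the same $f_-$. Then a.e.\ on $\dD$,
\[
|f_+-\wti f_+|\le|zf_+-\ol{f_-}|+|z\wti f_+-\ol{f_-}|\le2R_\EC+2R_{\wti\EC}\le e(\delta_\mu+\delta_{\wti\mu}).
\]
Jensen's inequality gives the stated bound on $|f_+(0)-\wti f_+(0)|$.

$(iii)$ By $(ii)$ with $\wti\mu=\mu$, there is a $k$ such that for $n\ge k$, $\alpha_n$ is a fixed function of $\alpha_{n-1},\dots,\alpha_{n-k}$. A finitely valued sequence with this property is eventually periodic.
\end{proof}

The proofs in \cite{BP,Remling,BRZ} compare the Weyl or Schur function with a constant near its boundary value. That is not possible here, since $F$ may travel an infinite hyperbolic distance along almost every radius. Instead we rescale the transfer matrices around a point of the circle, a method used by Eichinger, Luki\'c and Simanek \cite{ELS} and by Eichinger, Luki\'c and Woracek \cite{ELW} to prove universality. The limiting object is studied with tools from de Branges's theory \cite{dB}. The main new ingredient, and the source of $\Psi$, is a sharp inequality for partial Fourier integrals in a weighted $L^2$ space.

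The paper is organized as follows. Section 2 proves that inequality. Section 3 uses it to bound the reflection coefficient of a scaling limit, and Section 4 deduces Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{converse}, and Section 6 treats Jacobi matrices.

\section{An Inequality for Partial Sums}

In this section and the next we fix $\delta\in(0,1)$ and write $\delta=1/\cosh v$ with $v>0$. Then $\sqrt{1-\delta^2}=\tanh v$ and
\begin{equation}\label{Psiv}
\Psi(\delta)=e^{\tanh v-v}.
\end{equation}
For $0\le t\le1$ put
\[
L(t)=e^{-v}+2t\sinh v,\qquad \Lambda(t)=\delta e^{-2t\tanh v}\bigl(1+L(t)^2\bigr).
\]
The function $L$ increases from $e^{-v}$ to $e^v$, which are the roots of $2L=\delta(1+L^2)$. Therefore
\begin{equation}\label{Lambda}
\Lambda'=2\tanh v\;e^{-2t\tanh v}\bigl(2L-\delta(1+L^2)\bigr)\ge0,\qquad
\frac{\Lambda(0)}{\Lambda(1)}=\Psi(\delta)^2 .
\end{equation}

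Points of the upper half-plane $\C_+$ are written $\la=x+iy$. A \emph{Carath\'eodory function on $\C_+$} is an analytic function $G$ with $\re G\ge0$. It obeys $|G(\la)|\le C(1+|\la|^2)/y$, and
\begin{equation}\label{herglotz}
\re G(\la)=ay+P[\nu](\la),\qquad P[\nu](\la)=\frac1\pi\int\frac{y\,d\nu(\zeta)}{|\zeta-\la|^2},
\end{equation}
with $a\ge0$ and a positive measure $\nu$ on $\R$, which we call the measure of $G$. The norm of $L^2(\nu)$ is $\|\cdot\|_\nu$.

\begin{lemma}\label{partial}
Let $G$ be a Carath\'eodory function on $\C_+$ with $\re G=P[\nu]$. Let $\ell>0$ and $h=\ell^{-1}\tanh v$, and suppose that
\[
h|G'(x+ih)|\le\delta\re G(x+ih)\quad\text{for all }x\in\R .
\]
For $\phi\in C_c^\infty(0,\ell)$ put $p_t(x)=\int_0^{t\ell}\phi(k)e^{ikx}\,dk$. Then
\begin{equation}\label{partialineq}
\int_0^1\|p_t\|_\nu^2\,d\Lambda(t)\le\Lambda(1)\,\|p_1\|_\nu^2 .
\end{equation}
\end{lemma}

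\begin{proof}
All the norms are finite, since $|p_t(x)|\le C/(1+|x|)$. Write $L_k=L(k/\ell)$, so that $\delta(L_k-L_{k'})=2h(k-k')$. Define the Schwartz functions
\[
g_1(x)=\int e^{-hk}\phi(k)e^{ikx}\,dk,\qquad g_2(x)=\int L_ke^{-hk}\phi(k)e^{ikx}\,dk .
\]
By the hypothesis and $2|g_1g_2|\le|g_1|^2+|g_2|^2$,
\[
\mathcal I:=\int\Bigl[\delta\bigl(|g_1|^2+|g_2|^2\bigr)\re G(x+ih)+2h\re\bigl(-ig_1\ol{g_2}\,G'(x+ih)\bigr)\Bigr]dx\ge0 .
\]
We insert $\re G=P[\nu]$ and $-iG'(\la)=-\frac1\pi\int(\la-\zeta)^{-2}d\nu(\zeta)$, and integrate in $x$ first. The Fourier transforms needed are
\[
\frac1\pi\int\frac{h\,e^{-i\omega x}\,dx}{(x-\zeta)^2+h^2}=e^{-h|\omega|-i\omega\zeta},\qquad
-\frac1\pi\int\frac{e^{-i\omega x}\,dx}{(x+ih-\zeta)^2}=2\max(\omega,0)\,e^{-h\omega-i\omega\zeta}.
\]
The result is
\[
\mathcal I=\int\Bigl(\iint N(k,k')\,\ol{\phi(k)e^{ik\zeta}}\,\phi(k')e^{ik'\zeta}\,dk\,dk'\Bigr)d\nu(\zeta),
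\]
where $N$ is symmetric and, for $k\ge k'$,
\begin{align*}
N(k,k')&=e^{-h(k+k')}e^{-h(k-k')}\bigl[\delta+\delta L_kL_{k'}+2h(k-k')L_k\bigr]\\
&=\delta e^{-2hk}(1+L_k^2)=\Lambda(k/\ell).
\end{align*}
So $N$ depends only on $\max(k,k')$, and
\[
N(k,k')=\Lambda(1)-\int_0^1\mathbf 1_{\{k\le t\ell\}}\mathbf 1_{\{k'\le t\ell\}}\,d\Lambda(t).
\]
Hence $\mathcal I=\Lambda(1)\|p_1\|_\nu^2-\int_0^1\|p_t\|_\nu^2\,d\Lambda(t)$.
\end{proof}

The next result is not needed later, but it shows in the simplest setting how \eqref{partialineq} produces $\Psi$.

\begin{proposition}\label{finite}
Let $n\ge1$ and $h=\sqrt{1-\delta^2}/n$. If $h|zF'(z)|\le\delta\re F(z)$ on the circle $|z|=e^{-h}$, then $|\alpha_{n-1}|\le\Psi(\delta)$.
\end{proposition}

\begin{proof}
Repeat the last proof with $G(\la)=F(e^{i\la})$ and $\ell=n$, summing over $k\in\{0,\dots,n\}$ and averaging in $x$ over a period. The kernel $N$ is the same. This gives \eqref{partialineq} in $L^2(\mu)$ for the partial sums $p_t=\sum_{k\le tn}c_kz^k$ of any polynomial of degree at most $n$.

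Take $p_1=\Phi_n^*$, the reversed monic orthogonal polynomial. For $t<1$, $p_t$ has degree less than $n$ and $p_t(0)=1$, so $\|p_t\|_\mu\ge\|\Phi_{n-1}^*\|_\mu$. Since $\|\Phi^*_n\|_\mu^2=(1-|\alpha_{n-1}|^2)\|\Phi^*_{n-1}\|_\mu^2$, we get $\Lambda(1)-\Lambda(0)\le\Lambda(1)(1-|\alpha_{n-1}|^2)$. Now use \eqref{Lambda}.
\end{proof}

\section{Reflection Coefficients of Scaling Limits}

For an entire function $g$, let $g^\#(\la)=\ol{g(\bar\la)}$. In Section 4, rescaling will produce entire functions $E,\wti E$ and an analytic function $s_+:\C_+\to\ol\D$ with the following properties.

\smallskip
\noindent(H1) $E$ and $\wti E$ have exponential type, are not both constant, and $E\wti E^\#+E^\#\wti E=2$.

\noindent(H2) For every $c\in\D$, $(\wti E+c\wti E^\#)/(E-cE^\#)$ is a Carath\'eodory function on $\C_+$.

\noindent(H3) The function $G=(\wti E+s_+\wti E^\#)/(E-s_+E^\#)$ is analytic on $\C_+$, with $\re G>0$ and $y|G'|\le\delta\re G$.
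\smallskip

By (H1), the numerator and denominator in (H2) have no common zero. So $E-cE^\#\neq0$ on $\C_+$ for every $c\in\D$. Thus $E$ has no zeros in $\C_+$, and $s_-:=E^\#/E$ satisfies $|s_-|\le1$ there. In the same way, (H3) gives $s_+s_-\ne1$ on $\C_+$. Define
\[
R(\la)=\left|\frac{s_+(\la)-\ol{s_-(\la)}}{1-s_+(\la)s_-(\la)}\right|,\qquad\la\in\C_+ .
\]

\begin{theorem}\label{model}
Assume {\rm(H1)--(H3)}. Then for every $M>0$,
\[
\limsup_{Y\to\infty}\ \sup_{|x|\le MY}R(x+iY)\le\Psi(\delta).
\]
\end{theorem}

We need a few preparatory results. Let $\nu$ be the measure of $G$. By (H1), $E$ has no real zeros and $\re(\wti E/E)=|E|^{-2}$ on $\R$. So the measure of $\wti E/E$ is $|E|^{-2}dx$. Also by (H1),
\begin{equation}\label{identities}
G-\frac{\wti E}E=\frac{2s_+}{E^2(1-s_+s_-)},\qquad
EE^\#G-\frac{1+s_+s_-}{1-s_+s_-}=E^\#\wti E-1,
\end{equation}
and the entire function $E^\#\wti E-1$ is purely imaginary on $\R$.

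We use Stieltjes inversion in the following form. If $G_0$ is a Carath\'eodory function with measure $\nu_0$, and $g$ is entire and real on $\R$, then
\begin{equation}\label{stieltjes}
\re(gG_0)(x+iy)\,dx\to g\,d\nu_0\qquad(y\downarrow0)
\end{equation}
against continuous functions of compact support. If $g$ and $g'$ decrease rapidly, uniformly in $0\le y\le1$, the integrals over $\R$ converge as well. To see this, replace $g(x+iy)$ by $g(x)$. The error tends to zero by dominated convergence, because $y|G_0(x+iy)|$ is $O(1+x^2)$ and tends to $0$ for a.e.\ $x$.

\begin{lemma}\label{measure}
We have $\re G=P[\nu]$ and $\nu(\R)=\infty$. For each $\rho>0$ there is $c_\rho>0$ with
\begin{equation}\label{mass}
\nu([x-\rho,x+\rho])\ge\frac{c_\rho}{1+x^2},\qquad x\in\R .
\end{equation}
Moreover, $|s_+|<1$ on $\C_+$.
\end{lemma}

\begin{proof}
Let $u=\re G$. By (H3),
\[
B^{-\delta}\le\frac{u(x+iBy)}{u(x+iy)}\le B^\delta\qquad(B\ge1).
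\]
As $\delta<1$, this gives $u(iy)/y\to0$ and $yu(iy)\to\infty$ as $y\to\infty$, which proves the first two claims. It also gives
\[
\nu([x-By,x+By])\le2\pi By\,u(x+iBy)\le2\pi B^{1+\delta}y\,u(x+iy).
\]
Summing over dyadic shells, we see that $\{|\zeta-x|>By\}$ contributes at most $C_\delta B^{\delta-1}u(x+iy)$ to $P[\nu](x+iy)$. Fix $B$ so that $C_\delta B^{\delta-1}\le\frac12$. Then $\nu([x-By,x+By])\ge\frac\pi2\,y\,u(x+iy)$. Take $y=\rho/B$. Since $u(x+iy)\ge c_y/(1+x^2)$, we obtain \eqref{mass}.

If $|s_+|=1$ somewhere, then $s_+$ is a unimodular constant. In that case $G$ is meromorphic on $\C$ and purely imaginary on $\R$. So $\nu$ lives on the discrete set of poles of $G$, contradicting \eqref{mass}.
\end{proof}

\begin{lemma}\label{q}
For $w\in\C_+$ let $c=s_+(w)$ and $q=(E-cE^\#)/\sqrt{1-|c|^2}$. Then
\begin{gather}
|q(\bar w)|=R(w)|q(w)|,\qquad |E(w)|^2\bigl(1-|s_-(w)|^2\bigr)=|q(w)|^2\bigl(1-R(w)^2\bigr),\label{qR}\\
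\int\frac{|q(x)|^2}{|x-w|^2}\,d\nu(x)\le\frac\pi{\im w}.\label{qnorm}
\end{gather}
\end{lemma}

\begin{proof}
We have $q^\#/q=(s_--\bar c)/(1-cs_-)$ and $|q|^2-|q^\#|^2=|E|^2-|E^\#|^2$, which give \eqref{qR}. Put
\[
\wti q=\frac{\wti E+c\wti E^\#}{\sqrt{1-|c|^2}},\qquad \hat s_+=\frac{s_+-c}{1-\bar cs_+},\qquad \hat s_-=\frac{q^\#}q .
\]
Then $q\wti q^\#+q^\#\wti q=2$ and $G=(\wti q+\hat s_+\wti q^\#)/(q-\hat s_+q^\#)$. So \eqref{identities} holds with $q,\wti q,\hat s_\pm$ in place of $E,\wti E,s_\pm$. By \eqref{stieltjes}, the Carath\'eodory function $(1+\hat s_+\hat s_-)/(1-\hat s_+\hat s_-)$ has measure $|q|^2d\nu$. It equals $1$ at $w$, so \eqref{qnorm} follows from \eqref{herglotz}.
\end{proof}

The next proof uses two classical facts about an entire function $g$ of exponential type. The first is the theorem of Duffin and Schaeffer \cite{DS}, \cite[Sect.~10.5]{Boas}. Let $\{x_n\}_{n\in\Z}$ be a uniformly separated real sequence with $\sup|x_n-dn|<\infty$. If $g$ has type less than $\pi/d$ and is bounded on this sequence, then $g$ is bounded on $\R$. The second is Nevanlinna's representation \cite[Sect.~6.5]{Boas}. If $g$ is polynomially bounded on $\R$ and has no zeros in $\C_+$, then $\log|g(\la)|=\tau y+P[\log|g|\,dx](\la)$ on $\C_+$ for some $\tau\in\R$.

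\begin{lemma}\label{type}
There are $\tau>0$ and $C<\infty$ such that for $\la\in\C_+$,
\begin{gather}
|E^\#(\la)|\le|E(\la)|\le C|\la+i|^2e^{\tau y},\label{upper}\\
e^{2\tau y}|E(\la)|^{-2}\le P\bigl[|E|^{-2}dx\bigr](\la)\le C(1+|\la|^2)/y.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $w$, $|q|$ and $|E|$ are comparable on $\R$. So \eqref{qnorm} gives
\begin{equation}\label{Efinite}
\int\frac{|E(x)|^2}{1+x^2}\,d\nu(x)<\infty .
\end{equation}
By \eqref{mass}, each interval $[(3n-1)\rho,(3n+1)\rho]$ then contains a point $x_n$ with $|E(x_n)|\le C_\rho(1+x_n^2)$. Take $\rho$ small, and apply the Duffin--Schaeffer Theorem to $E(\la)\sin^2(\la-j)/(\la-j)^2$ for $j=0,1$. We get $|E(x)|\le C(1+x^2)$ on $\R$.

Nevanlinna's representation now gives \eqref{upper} with some $\tau\in\R$. With Jensen's inequality it gives the first bound in \eqref{lower}. The second holds because $P[|E|^{-2}dx]\le\re(\wti E/E)$.

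Suppose $\tau\le0$. Then $E$ is a polynomial by \eqref{upper}. It is constant, by \eqref{Efinite} and $\nu(\R)=\infty$. So the measure of $\wti E/E$ is a multiple of $dx$, and $\wti E/E=\mathrm{const}-ia\la$ with $a\ge0$. The second identity in \eqref{identities} gives $\re G\ge ay$, so $a=0$ by Lemma \ref{measure}. Thus $\wti E$ is constant too, contradicting (H1).
\end{proof}

Fix a nonnegative $\psi\in C_c^\infty(0,1)$ with integral $1$, and let $\chi(\la)=\int\psi(k)e^{ik\la}dk$. Then $\chi(0)=1$ and $|\chi|\le1$ on $\R$. The following lemma replaces the extremal property of $\Phi_{n-1}^*$ used in Proposition \ref{finite}. It is a special case of standard facts on de Branges spaces \cite{dB}, and we include a direct proof.

\begin{lemma}\label{evaluation}
Let $p(\la)=\int\phi(k)e^{ik\la}dk$, where $\phi\in L^1$ has compact support in $(-\tau,\tau)$, and suppose $p\in L^2(\nu)$. Then, with $w$ and $q$ as in Lemma \ref{q},
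\[
|p(w)|^2\le\frac{|q(w)|^2(1-R(w)^2)}{4\pi\im w}\,\|p\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
Replacing $p$ by $p(\la)\chi(\eps\la)$ and letting $\eps\downarrow0$, we may assume $\phi$ is smooth. Then $|p|+|p^\#|\le C_N|\la+i|^{-N}e^{\tau y}$ on $\C_+$ for every $N$. By \eqref{lower},
\[
\int\frac{|p|^2+|p^\#|^2}{|E|^2}(x+iy)\,dx\le C\int\frac{P[|E|^{-2}dx](x+iy)}{x^2+(y+1)^2}\,dx
=\frac{C\pi\,P[|E|^{-2}dx](i(2y+1))}{y+1},
\]
which is bounded in $y>0$. So $p/E$ and $p^\#/E$ lie in $H^2(\C_+)$. Cauchy's formula, applied to $p/E$ in the upper half-plane and to $p/E^\#$ in the lower one, gives
\[
p(w)=\frac{E(w)}{2\pi i}\int\frac{p(x)}{E(x)}\,\frac{1-s_-(w)\ol{s_-(x)}}{x-w}\,dx .
\]
As $|s_-|=1$ on $\R$, Poisson's formula shows that the second factor has squared $L^2$ norm $\pi(1-|s_-(w)|^2)/\im w$. By Cauchy--Schwarz and \eqref{qR}, it remains to prove that $\int|p/E|^2dx=\|p\|_\nu^2$.

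By \eqref{identities},
\[
pp^\#\Bigl(G-\frac{\wti E}E\Bigr)=\frac{pp^\#}{E^2}\cdot\frac{2s_+}{1-s_+s_-}.
\]
Here $1/(1-s_+s_-)$ is a Carath\'eodory function. Together with \eqref{lower}, this shows that the right side is $O(|\la|^{-2})$ in each half-plane $y\ge y_0>0$. Its integral over the line $y=y_0$ is therefore zero. Take real parts, let $y_0\downarrow0$, and use \eqref{stieltjes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Fix $\eta\in(0,\tau)$. Let $w=x_0+iY$ with $|x_0|\le MY$ and $Y$ large, and let $q$ be as in Lemma \ref{q}. Below, $N$ denotes various constants, and $o(1)$ refers to $Y\to\infty$; both are uniform in $x_0$. The Schwarz--Pick Lemma gives $1-|s_+(w)|\ge Y^{-N}$. With Lemma \ref{type}, this yields
\begin{equation}\label{qsize}
Y^{-N}e^{\tau Y}\le|q(w)|\le Y^Ne^{\tau Y},\qquad |q(x)|\le Y^N(1+x^2)\quad(x\in\R).
\end{equation}
Our test function is
\[
p(\la)=\chi(\la/Y^2)\,\frac{q(\la)-q(\bar w)\,e^{i(\tau+\eta)(\la-\bar w)}}{\la-\bar w}.
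\]
The fraction is entire. By \eqref{upper} and the Paley--Wiener--Schwartz Theorem, its Fourier transform is a distribution supported in $[-\tau,\tau+\eta]$. Hence $p(\la)=\int\phi(k)e^{ik\la}dk$ with $\phi\in C_c^\infty(-\tau,\tau+2\eta)$.

By \eqref{qR} and \eqref{qsize}, the second term in the numerator is at most $Y^Ne^{-\eta Y}$ in modulus on $\R$. It follows that $\|\phi\|_\infty\le\|p\|_{L^1(\R)}\le Y^N$. Using \eqref{qnorm} and $\int|x-w|^{-2}d\nu=\pi\re G(w)/Y\le Y^N$, we also get
\begin{equation}\label{ptest}
\|p\|_\nu^2\le(1+o(1))\frac\pi Y,\qquad p(w)=(1+o(1))\frac{q(w)}{2iY}.
\end{equation}

Let $\ell=2\tau+2\eta$ and $p_t(\la)=\int_{-\tau}^{-\tau+t\ell}\phi(k)e^{ik\la}dk$. Put $t_0=\eta/\ell$ and $t_1=(2\tau-\eta)/\ell$, and let $t\in[t_0,t_1]$. Since $t\ge t_0$,
\[
|p(w)-p_t(w)|\le Y^Ne^{(\tau-\eta)Y}=o(1)\,|p(w)|,
\]
uniformly in $t$. Since $t\le t_1$, Lemma \ref{evaluation} applies to $p_t$. With \eqref{ptest}, it gives
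\[
(1-R(w)^2)\,\|p_t\|_\nu^2\ge(1+o(1))\frac\pi Y .
\]
By (H3) and Lemma \ref{measure}, we may apply Lemma \ref{partial} to $e^{i\tau x}p(x)$. Multiply \eqref{partialineq} by $1-R(w)^2$, keep only $t\in[t_0,t_1]$ on the left, and use \eqref{ptest} on the right. We find
\[
\Lambda(t_1)-\Lambda(t_0)\le(1+o(1))\,\Lambda(1)\,(1-R(w)^2).
\]
Let $Y\to\infty$, and then $\eta\downarrow0$, so that $t_0\to0$ and $t_1\to1$. By \eqref{Lambda}, $\limsup R(w)^2\le\Lambda(0)/\Lambda(1)=\Psi(\delta)^2$.
\end{proof}

\section{The Proof of the Sharp Remling Theorem}

For the half-line matrix $\cmv$, set $\alpha_{-1}=-1$ and define $f_\pm(z,n)$ for $n\ge0$ as in \eqref{fpm}. For $z\in\D$ let
\[
s_+(z,n)=zf_+(z,n),\quad s_-(z,n)=f_-(z,n),\quad
R_n(z)=\left|\frac{s_+(z,n)-\ol{s_-(z,n)}}{1-s_+(z,n)s_-(z,n)}\right| .
\]
Thus $R_n$ is the pseudohyperbolic distance between $s_+$ and $\ol{s_-}$. Also, $s_-(z,0)=1$, and $D_F=(1-|z|^2)|s_+'|/(1-|s_+|^2)$ with $s_+=s_+(\,\cdot\,,0)$.

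Fix $\delta,r_0\in(0,1)$ and $\beta\in(\Psi(\delta),1)$, and consider the closed set
\[
A=\{\xi\in\dD: D_F(r\xi)\le\delta\text{ for all }r\in[r_0,1)\}.
\]
We first show that near a typical point of $A$, the bound $R_n\le\beta$ holds at some small scale. The scale may depend on both $n$ and the point.

\begin{proposition}\label{local}
Let $\xi\in A$ be a point of density of $A$, let $K\subset\C_+$ be compact, and let $\ell_0>0$. For all sufficiently large $n$ there is $\ell\in(0,\ell_0)$ such that
\[
R_n(\xi e^{i\ell\la})\le\beta\quad\text{for all }\la\in K .
\]
\end{proposition}

\begin{proof}
Matrices act on $\C\cup\{\infty\}$ by linear fractional maps. Write $\xi=e^{i\theta_0}$ and $\sigma=\operatorname{diag}(1,-1)$, and put
\[
U_k=\frac1{\sqrt{1-|\alpha_k|^2}}\begin{pmatrix}1&\alpha_k\\ \ol{\alpha_k}&1\end{pmatrix},\qquad
T_n(\la)=\prod_{k=0}^{n-1}e^{i(\theta_0+\la)\sigma/2}\,U_k ,
\]
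with $k$ increasing from left to right. For real $\la$, $T_n(\la)\in\SU$. By the Schur algorithm, both $s_+(z,k)$ and $1/s_-(z,k)$ solve $c_k=z(\alpha_k+c_{k+1})/(1+\ol{\alpha_k}c_{k+1})$. So for $z=\xi e^{i\la}$,
\begin{equation}\label{transfer}
s_+(z,0)=T_n(\la)\,s_+(z,n),\qquad 1=T_n(\la)\bigl(1/s_-(z,n)\bigr).
\end{equation}

\emph{Choice of scale.} For $0<\eps\le1$, let $V_\eps\in\SU$ fix the point $1$ and send $s_+(\xi e^{-\eps},0)$ to $0$. It may be chosen continuous in $\eps$. In the metric $2|dz|/(1-|z|^2)$, $\log\|V_\eps\|^2$ is the distance from $0$ to $s_+(\xi e^{-\eps},0)$. Integrating $D_F\le\delta$ along the radius, we get $\|V_\eps\|^2\le C\eps^{-\delta}$.

Let $\Gamma_k=V_\eps T_k(0)$ and $Q_k=\Gamma_k\Gamma_k^*\ge0$. Since $\Gamma_k^{-1}=\sigma\Gamma_k^*\sigma$,
\begin{equation}\label{product}
W_{n,\eps}(\la):=V_\eps T_n(\eps\la)\Gamma_n^{-1}=\prod_{k=0}^{n-1}\exp\bigl(i\eps\la Q_k\sigma/2\bigr).
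\end{equation}
The quantity $\eps\sum_{k<n}\tr Q_k$ is continuous in $\eps$ and at least $2n\eps$. For fixed $n$ it is $O(\eps^{1-\delta})$ as $\eps\downarrow0$. So it equals $1$ at some $\eps_n\le1/(2n)$. From now on $\eps=\eps_n$ and $W_n=W_{n,\eps_n}$. By \eqref{product},
\begin{equation}\label{normal}
\|W_n(\la)\|\le e^{|\la|/2},\qquad\tr\bigl(W_n'(0)\sigma\bigr)=i/2 .
\end{equation}

\emph{The limit.} With $z=\xi e^{i\eps_n\la}$, define analytic functions $s_{\pm,n}:\C_+\to\ol\D$ by
\[
s_{+,n}(\la)=\Gamma_n\,s_+(z,n),\qquad\ol{s_{-,n}(\la)}=\Gamma_n\,\ol{s_-(z,n)} .
\]
Elements of $\SU$ commute with the reflection $c\mapsto1/\bar c$. So \eqref{transfer} gives $W_n(1/s_{-,n})=1$, and
\[
G_n:=\frac{1+W_ns_{+,n}}{1-W_ns_{+,n}}=\frac{F(\xi e^{i\eps_n\la})-i\im F(\xi e^{-\eps_n})}{\re F(\xi e^{-\eps_n})} .
\]
In particular $G_n(i)=1$.

Suppose the proposition fails for infinitely many $n$. Along a subsequence of these, $W_n\to W$ locally uniformly on $\C$, and $s_{+,n}\to s_+$, $G_n\to G$ locally uniformly on $\C_+$. Since $W\in\SU$ on $\R$, there are entire functions $E,\wti E$ with
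\[
W=\frac12\begin{pmatrix}\wti E^\#+E^\#&\wti E-E\\ \wti E^\#-E^\#&\wti E+E\end{pmatrix},
\qquad\text{and then}\qquad
\frac{1+Wc}{1-Wc}=\frac{\wti E+c\wti E^\#}{E-cE^\#}.
\]
Property (H1) follows from \eqref{normal} and $\det W=1$. For $\la\in\C_+$, each $W_n(\la)$ maps $\D$ into $\D$. So does the invertible limit $W(\la)$, which is (H2).

For (H3), note that $\re G>0$ because $G(i)=1$. Given $x+iy\in\C_+$, use the density of $A$ at $\xi$ to find $x_n\to x$ with $\xi e^{i\eps_nx_n}\in A$. For large $n$,
\[
\frac{y|G_n'(x_n+iy)|}{\re G_n(x_n+iy)}=\frac{\eps_ny}{\sinh\eps_ny}\,D_F\bigl(\xi e^{i\eps_n(x_n+iy)}\bigr)\le\delta ,
\]
and (H3) follows in the limit.

Since $W^{-1}(1)=E/E^\#$, we have $s_{-,n}\to E^\#/E=s_-$. As $\Gamma_n$ preserves pseudohyperbolic distance, $R_n(\xi e^{i\eps_n\la})\to R(\la)$ locally uniformly on $\C_+$. By Theorem \ref{model}, there is $Y$ with $\max_{\la\in K}R(Y\la)<\beta$. So $\ell=Y\eps_n$ works for all large $n$ in the subsequence, a contradiction.
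\end{proof}

To pass to the right limit we must combine the different scales. We do this by convexity. A different convexity argument underlies the semicontinuity theorem of \cite{RemRefl}, and \eqref{smoothing} below plays the role of the Breimesser--Pearson uniformity lemma (see \cite[Lemma~2.4]{BRZ}).

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that $R_\EC\le\beta$ a.e.\ on $A$. Indeed, letting $\delta$, $r_0$ and $\beta$ run over rational values then proves \eqref{mainineq} where $\delta_\mu<1$, and elsewhere it is trivial.

Let
\[
\cK=\bigl\{(a,c)\in\ol\D\times\ol\D:|a-c|\le\beta|1-a\bar c|\bigr\}.
\]
Since $|1-a\bar c|^2=|a-c|^2+(1-|a|^2)(1-|c|^2)$, the defining condition reads
\[
\sqrt{1-\beta^2}\,|a-c|\le\beta\sqrt{(1-|a|^2)(1-|c|^2)} .
\]
The left side is convex. The right side is concave, being a multiple of the geometric mean of two nonnegative concave functions. So $\cK$ is compact and convex, and it contains $0$.

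Consider the harmonic maps $X_n=(s_+(\,\cdot\,,n),\ol{s_-(\,\cdot\,,n)})$ from $\D$ to $\C^2$. They satisfy $|X_n|\le2$, and $X_n(z)\in\cK$ exactly when $R_n(z)\le\beta$. For an arc $I$ of length $|I|$, let $\langle X_n\rangle_I$ be the mean of the boundary values over $I$. Let $P_\gamma(x)=\gamma/(\pi(x^2+\gamma^2))$. Poisson's formula for the bounded harmonic function $X_n(e^{i\la})$ on $\C_+$ gives
\begin{equation}\label{smoothing}
\Bigl|\langle X_n\rangle_I-\frac1{|I|}\int_IX_n\bigl(e^{-\gamma|I|}e^{i\theta}\bigr)\,d\theta\Bigr|
\le2\,\bigl\|P_\gamma*\mathbf 1_{[0,1]}-\mathbf 1_{[0,1]}\bigr\|_{L^1(\R)} .
\end{equation}
Given $\eta>0$, fix $\gamma>0$ so that the right side is at most $\eta$. Let $K=\{x+iy:|x|\le1,\ \gamma/2\le y\le\gamma\}$.

Fix a dyadic arc $I_0$. Call a dyadic arc $I\subseteq I_0$ \emph{$n$-good} if $\dist(\langle X_n\rangle_I,\cK)\le\eta$, and let $\Omega_n$ be the union of the $n$-good arcs. Let $\xi\in A\cap I_0$ be a point of density of $A$. For large $n$, take $\ell<|I_0|$ from Proposition \ref{local}, and let $I\ni\xi$ be the dyadic arc with $\ell/2<|I|\le\ell$. Then the integrand in \eqref{smoothing} lies in $\cK$, so $I$ is $n$-good. Thus a.e.\ point of $A\cap I_0$ lies in $\Omega_n$ for all large $n$, and by Fatou's Lemma
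\[
\limsup_{n\to\infty}|I_0\setminus\Omega_n|\le|I_0\setminus A| .
\]
The maximal $n$-good arcs partition $\Omega_n$. As $\dist(\,\cdot\,,\cK)$ is convex,
\[
\dist\bigl(\langle X_n\rangle_{I_0},\cK\bigr)\le\eta+2\,\frac{|I_0\setminus\Omega_n|}{|I_0|} .
\]

Now let $\EC$ be the right limit along $n_j$, with Schur functions $f_\pm$ at $n=0$. Convergence of Schur parameters implies $X_{n_j}\to X:=(zf_+,\ol{f_-})$ locally uniformly on $\D$. The maps are uniformly bounded, so their boundary values converge weak-$*$ in $L^\infty(\dD)$. Letting $j\to\infty$ and then $\eta\downarrow0$, we get
\[
\dist\bigl(\langle X\rangle_{I_0},\cK\bigr)\le2\,\frac{|I_0\setminus A|}{|I_0|}
\]
for every dyadic arc $I_0$. By Lebesgue's differentiation theorem, $X(\xi)\in\cK$ for a.e.\ $\xi\in A$. That is, $R_\EC\le\beta$ a.e.\ on $A$.
\end{proof}

\section{Matrices with a Prescribed Right Limit}

In this section we prove Theorem \ref{converse} by placing finite blocks of coefficients far apart. The function $\Psi$ now enters through the identity
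\begin{equation}\label{maximum}
\max_{t>0}\frac{2t\beta e^{-t}}{1-\beta^2e^{-2t}}=\Psi^{-1}(\beta),\qquad0\le\beta<1 .
\end{equation}
To check it for $\beta>0$, write $\beta=e^{\tanh v-v}$ as in \eqref{Psiv}. The fraction equals $t/\sinh(t+v-\tanh v)$. By convexity of $\sinh$ on $[0,\infty)$, the denominator is at least $t\cosh v$, with equality at $t=\tanh v$.

\begin{lemma}\label{approx}
For every whole-line CMV matrix $\EC$ there are whole-line matrices $\EC_k$, with finitely supported coefficient sequences in $\D$, such that $\EC_k\to\EC$ coefficientwise and $\limsup_kR_{\EC_k}\le R_\EC$ a.e.
\end{lemma}

\begin{proof}
If $\EC$ has a unimodular coefficient, then $R_\EC=1$ and any approximation will do. Otherwise let $f_\pm=f_\pm(\,\cdot\,,0)$. For $0<t<1$, the pair $tf_\pm$ defines a whole-line matrix through \eqref{fpm}. As $t\uparrow1$, its coefficients tend to those of $\EC$, and its reflection coefficient tends to $R_\EC$ a.e.

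Next fix $t$, let $g$ be one of $tf_\pm$, and let $\gamma_n$ be its Schur parameters. Since $\|g\|_\infty<1$, Szeg\H{o}'s Theorem gives $\prod(1-|\gamma_n|^2)>0$. Applied to $g_N=f(\,\cdot\,;\gamma_N,\gamma_{N+1},\dots)$, it then shows that $g_N\to0$ in $L^2(\dD)$. On $\dD$ the steps of the Schur algorithm are automorphisms of $\D$. So the pseudohyperbolic distance between $g$ and $f(\,\cdot\,;\gamma_0,\dots,\gamma_{N-1},0,0,\dots)$ equals $|g_N|$ there. Thus the truncations converge to $g$ in measure, and the corresponding reflection coefficients converge in measure too.

A diagonal choice gives $\EC_k\to\EC$ with $R_{\EC_k}\to R_\EC$ in measure. A subsequence converges a.e.
\end{proof}

\begin{lemma}\label{anyR}
Every Borel function $\varrho:\dD\to[0,1]$ equals $R_{\EC'}$ a.e.\ for some whole-line CMV matrix $\EC'$.
\end{lemma}

\begin{proof}
If $\varrho=1$ a.e., take any $\EC'$ with a unimodular coefficient. Otherwise let $G$ be a zero-free analytic function on $\D$ whose argument is the Poisson integral of $\arcsin\varrho$. Then $\re G>0$. Put $F_\pm=(G\mp i\im G(0))/\re G(0)$. Since $F_+(0)=1$, the formulas
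\[
zf_+=\frac{F_+-1}{F_++1},\qquad f_-=\frac{F_--1}{F_-+1}
\]
define Schur functions, and hence a matrix $\EC'$. Almost everywhere on $\dD$,
\[
R_{\EC'}=\frac{|F_+-\ol{F_-}|}{|F_++F_-|}=\frac{|\im G|}{|G|}=\varrho .\qedhere
\]
\end{proof}

\begin{lemma}\label{glue}
Let $\alpha_0,\dots,\alpha_{N-1}\in\D$, and let $F$ be the Carath\'eodory function of $(\alpha_0,\dots,\alpha_{N-1},0,0,\dots)$. Let $\{\gamma_j\}_{j\ge0}\subset\D$ be finitely supported, with Schur function $g$. Let $F_n$ be the Carath\'eodory function of
\[
(\alpha_0,\dots,\alpha_{N-1},\underbrace{0,\dots,0}_{n-1},\gamma_0,\gamma_1,\dots).
\]
Then for each $\eps>0$ and all sufficiently large $n$,
\[
D_{F_n}(r\xi)\le\max\bigl\{D_F(r\xi),\Psi^{-1}(|g(\xi)|)\bigr\}+\eps\qquad(0\le r<1,\ \xi\in\dD).
\]
\end{lemma}

\begin{proof}
The function $g$ is analytic near $\ol\D$, and $\|g\|_\infty<1$. Let $S(z,\,\cdot\,)$ be the composition of the maps $c\mapsto z(\alpha_k+c)/(1+\ol{\alpha_k}c)$, $0\le k<N$, with $k=0$ outermost. Then
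\[
\frac{F_n(z)-1}{F_n(z)+1}=S(z,z^ng(z)).
\]
Near the compact set $\{|z|\le1,\ |c|\le\|g\|_\infty\}$, $S$ is analytic and $|S|<1$. For $|z|=1$, $S(z,\,\cdot\,)$ is an automorphism of $\D$, so $|\partial_cS|/(1-|S|^2)=1/(1-|c|^2)$.

Suppose the claim fails at points $z_n=r_n\xi_n$ for infinitely many $n$. We may assume $z_n\to z_*$. Since $F_n\to F$ locally uniformly, $|z_*|=1$. In the derivative of $S(z,z^ng(z))$, all terms except $nz^{n-1}g\,\partial_cS$ are bounded. So, with $t_n=-n\log r_n$,
\[
D_{F_n}(z_n)=(1+o(1))\,\frac{2t_n|g(z_n)|e^{-t_n}}{1-|g(z_n)|^2e^{-2t_n}}+o(1).
\]
By \eqref{maximum}, this is at most $\Psi^{-1}(|g(\xi_n)|)+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
$(i)\Rightarrow(ii)$ is Theorem \ref{main}.

$(ii)\Rightarrow(i)$: By Lemma \ref{anyR}, choose $\EC'$ with $R_{\EC'}=\Psi(\delta)$. Apply Lemma \ref{approx} to $\EC$ and to $\EC'$, and interlace the two sequences. This gives finitely supported $\EC_k$ with $\EC_{2k}\to\EC$, $\EC_{2k+1}\to\EC'$, and $\limsup R_{\EC_k}\le\Psi(\delta)$ a.e.

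Choose $N_k\ge k$ so that the coefficients of $\EC_k$ vanish outside $[-N_k,N_k]$. Call the coefficients in this range the $k$-th block, and let $g_k$ be its Schur function. Evaluating \eqref{R} at $n=-N_k$, where $f_-=0$, shows that $|g_k|=R_{\EC_k}$ on $\dD$.

Starting from the zero sequence, append the blocks one at a time. Precede the $k$-th block by enough zeros for Lemma \ref{glue} to hold with $\eps=2^{-k}$. Let $F^{(k)}$ be the Carath\'eodory function after $k$ steps. Let $\mu$ and $F$ belong to the resulting infinite sequence, which has both $\EC$ and $\EC'$ as right limits. Since $F^{(k)}\to F$ locally uniformly, for every $m$ we have
\[
D_F(r\xi)\le\max\Bigl\{D_{F^{(m)}}(r\xi),\ \sup_{k>m}\Psi^{-1}(|g_k(\xi)|)\Bigr\}+2^{-m}.
\]
The function $F^{(m)}$ is analytic with positive real part near $\ol\D$, so $D_{F^{(m)}}(r\xi)\to0$ as $r\uparrow1$. Letting $r\uparrow1$ and then $m\to\infty$ gives $\delta_\mu\le\delta$ a.e. Theorem \ref{main}, applied to $\EC'$, gives $\delta_\mu\ge\delta$ a.e.
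\end{proof}

\section{The Jacobi Case}

We conclude with the corresponding improvement of Remling's original theorem \cite[Thm.~1.4]{Remling}. Let $J$ be a bounded half-line Jacobi matrix with parameters $a_n>0$, $b_n\in\R$ $(n\ge1)$ and spectral measure $\mu$. Put $m(z)=\int(x-z)^{-1}d\mu(x)$ and
\[
\delta_\mu(x)=\limsup_{y\downarrow0}\frac{y\,|m'(x+iy)|}{\im m(x+iy)} .
\]
For a Jacobi matrix on the line or the half-line, let $m_+(n;z)$ and $m_-(n;z)$ be the $m$-functions of its restrictions to $\{j>n\}$ and $\{j\le n\}$, taken at the sites $n+1$ and $n$. Set $M_+(n)=a_n^2m_+(n;\,\cdot\,)$ and $M_-(n)=-1/m_-(n;\,\cdot\,)$. As in \cite{RemRefl}, the modulus of the reflection coefficient of a whole-line matrix $H$ is
\[
R_H=\frac{|M_+(0)+\ol{M_-(0)}|}{|M_+(0)+M_-(0)|}\quad\text{a.e.\ on }\R .
\]

\begin{theorem}
Every right limit $H$ of $J$ satisfies $R_H\le\Psi(\delta_\mu)$ a.e.\ on $\R$.
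\end{theorem}

\begin{proof}
For $J$, put $a_0=1$ and $M_-(0)=\infty$. Both $M_+(k)$ and $-M_-(k)$ solve
\[
c_k=\frac{-a_k^2}{z-b_{k+1}+c_{k+1}} .
\]
Let $s_\pm(z,n)=(M_\pm(n)-i)/(M_\pm(n)+i)$ and $F=-im$. Then $s_-(z,0)=1$ and $F=(1+s_+(z,0))/(1-s_+(z,0))$. The function $R_n$ of Section 4 becomes $|M_+(n)+\ol{M_-(n)}|/|M_+(n)+M_-(n)|$.

Fix $x_0\in\R$ and write $z=x_0+\la$. Each step of the recursion is the translation by $\la$ followed by an automorphism of $\C_+$. After the Cayley transform, \eqref{transfer} therefore holds with
\[
T_n(\la)=\prod_{k=0}^{n-1}U_k\exp\bigl(i\la\,\mathbf e\mathbf e^*\sigma/2\bigr),\qquad\mathbf e=\binom11 ,
\]
where $U_k\in\SU$ represents $c\mapsto-a_k^2/(x_0-b_{k+1}+c)$. A direct computation gives $|\det(\mathbf e,U_k\mathbf e)|=2/a_k$.

So \eqref{product} holds with the product over $1\le k\le n$ and with $Q_k=(\Gamma_k\mathbf e)(\Gamma_k\mathbf e)^*\ge0$. Moreover,
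\[
\tr Q_k+\tr Q_{k+1}\ge2\,|\det(\Gamma_k\mathbf e,\Gamma_{k+1}\mathbf e)|=4/a_k .
\]
Since $\{a_k\}$ is bounded, $\eps\sum\tr Q_k\ge cn\eps$ for $n\ge2$ and some $c>0$. Hence the scales $\eps_n$ exist for large $n$ and tend to $0$.

Section 4 used nothing else about the recursion. The proofs of Proposition \ref{local} and Theorem \ref{main} now apply with $x_0+\la$ in place of $\xi e^{i\la}$, vertical segments in place of radii, and dyadic intervals in place of dyadic arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acharya} K.~R.~Acharya, \emph{Remling's theorem for vector-valued discrete Schr\"odinger operators}, arXiv:2603.00299.

\bibitem{AAN} A.~B.~Aleksandrov, J.~M.~Anderson, and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. \textbf{79} (1999), 318--352.

\bibitem{BLY} R.~Bessonov, M.~Luki\'c, and P.~Yuditskii, \emph{Reflectionless canonical systems, I. Arov gauge and right limits}, arXiv:2011.05261.

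\bibitem{Boas} R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{dB} L.~de~Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{BP} S.~V.~Breimesser and D.~B.~Pearson, \emph{Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal. Geom. \textbf{3} (2000), 385--403.

\bibitem{BRS} J.~Breuer, E.~Ryckman, and B.~Simon, \emph{Equality of the spectral and dynamical definitions of reflection}, Comm. Math. Phys. \textbf{295} (2010), 531--550.

\bibitem{BRZ} J.~Breuer, E.~Ryckman, and M.~Zinchenko, \emph{Right limits and reflectionless measures for CMV matrices}, Comm. Math. Phys. \textbf{292} (2009), 1--28; arXiv:0902.1571.

\bibitem{CF} S.~L.~Carvalho and D.~C.~P.~Freitas, \emph{The Oracle Theorem for matrix-valued Jacobi operators}, arXiv:2607.03507.

\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{Power series with bounded coefficients}, Amer. J. Math. \textbf{67} (1945), 141--154.

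\bibitem{ELS} B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{ELW} B.~Eichinger, M.~Luki\'c, and H.~Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{Nicolau} A.~Nicolau, \emph{Contractive analytic self-mappings of the disc}, arXiv:2604.13825.

\bibitem{Rakhmanov} E.~A.~Rakhmanov, \emph{On the asymptotics of the ratio of orthogonal polynomials. II}, Math. USSR-Sb. \textbf{46} (1983), 105--117.

\bibitem{Remling} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{RemRefl} C.~Remling, \emph{Generalized reflection coefficients}, Comm. Math. Phys. \textbf{337} (2015), 1011--1026; arXiv:1406.1481.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math. Soc., Providence, 2005.

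\bibitem{Smith} W.~Smith, \emph{Inner functions in the hyperbolic little Bloch class}, Michigan Math. J. \textbf{45} (1998), 103--114.

\end{thebibliography}

\end{document}
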